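\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Oc}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\cp}{\mathbb CP}
\newcommand{\hp}{\mathbb HP}
\newcommand{\op}{\mathbb OP}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\Gr}{\mathcal G}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Biharmonic curves in symmetric spaces of rank one]
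{Biharmonic curves in $\cp^n$ and in the other symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the proper-biharmonic curves of $\cp^n$ for every $n$ and give their parametric equations. This extends the classification in $\cp^2$ due to Fetcu, Loubeau, Montaldo and Oniciuc and solves their existence problem for higher osculating orders: the orders that occur are $2$, $3$, $4$ and $6$. We also classify the proper-biharmonic curves of $\hp^n$ and of the Cayley plane. It follows that, in any symmetric space of rank one, a biharmonic curve parametrized by arc-length is an orbit of a one-parameter group of isometries. An explicit example shows that this is false in rank two.
\end{abstract}

\subjclass[2020]{58E20, 53C35}
\keywords{Biharmonic curves, projective spaces, symmetric spaces, helices}

\maketitle

\section{Introduction}

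A map $\varphi:M\to N$ between Riemannian manifolds, with tension field $\tau(\varphi)$, is called {\it biharmonic} when it is stationary for $\int_M|\tau(\varphi)|^2$. By Jiang's first variation formula \cite{J}, this means that
$$
\tau_2(\varphi)=-\Delta^{\varphi}\tau(\varphi)-\trace R^N(d\varphi,\tau(\varphi))d\varphi=0 .
$$
The solutions other than the harmonic maps are said to be {\it proper-biharmonic}. For a curve $\gamma$ the equation becomes
\begin{equation}\label{eq:bih}
\nabla_{\gamma'}^3\gamma'+R(\nabla_{\gamma'}\gamma',\gamma')\gamma'=0 .
\end{equation}
Unless stated otherwise our curves are parametrized by arc-length, so that we are dealing with biharmonic submanifolds of dimension one. With no condition on the speed, the solutions of \eqref{eq:bih} are known as Riemannian cubics (see \cite{CSC,CS,NHP}).

The biharmonic curves of spheres were found in \cite{CMO}, and Legendre curves in Sasakian space forms were studied in \cite{FO}. Urakawa \cite{U} wrote \eqref{eq:bih}, for a symmetric space, as an equation in a fixed tangent space and obtained particular solutions. The closest work to ours is that of Fetcu, Loubeau, Montaldo and Oniciuc \cite{FLMO}. They determined the proper-biharmonic Frenet curves of $\cp^n$ of osculating order at most $3$, computed the curvatures of those of order $4$, and excluded order $5$. With the help of \cite{MA} they completed the classification in $\cp^2$ \cite[Theorem~6.1]{FLMO}. Beyond this case, they left open the existence of curves of order $d\geq4$ \cite[Remark~5.13]{FLMO}. Later classification results in $\cp^n$ concern hypersurfaces and Lagrangian submanifolds (see, for example, \cite{FuLO,S1,S2}), and we know of no solution of that problem in the literature.

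In the first part of this paper we classify the proper-biharmonic curves of $\cp^n$, for all $n$ and without assuming that they are Frenet curves (Theorem~\ref{th:cp}). Each of them is a holomorphic helix contained in some $\cp^3$, and is determined by its curvature and its first complex torsion. Besides the curves of \cite{FLMO} there is a two-parameter family of order $6$, and nothing else. A single formula gives all their horizontal lifts (Theorem~\ref{th:lift}) and tells which ones are closed. The idea is to replace the Frenet equations by the Gram matrix of $\gamma'$ and its first two covariant derivatives, which can be computed explicitly.

In the second part we solve the same problem in $\hp^n$ (Theorem~\ref{th:hp}) and in the Cayley plane $\op^2$ (Theorem~\ref{th:op}). Both $\hp^3$ and $\op^2$ contain three-parameter families. This completes the classification in all symmetric spaces of rank one, and shows that there every biharmonic curve is an orbit of a one-parameter group of isometries (Corollary~\ref{cor:rankone}).

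It is natural to ask whether the last statement holds in every symmetric space. The first two curvatures are indeed always constant (Lemma~\ref{lem:const}). In the last part, however, we construct a biharmonic curve in the rank two space $Sp(2)$ whose third curvature is not constant (Theorem~\ref{th:sp2}).

\section{Biharmonic curves in symmetric spaces}

Let $N=G/K$ be a Riemannian symmetric space, where $G$ is the identity component of the isometry group. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with $\mathfrak p=T_oN$. Two curves are {\it congruent} if an element of $G$ maps one to the other, preserving the parameter. A curve is {\it homogeneous} if it has the form $s\mapsto\exp(sX)\gamma(0)$ with $X\in\mathfrak g$.

We always normalize $\gamma:I\to N$ by $0\in I$ and $\gamma(0)=o$. Parallel transport back to $o$ turns $\gamma'$ into a map $T:I\to\mathfrak p$ with $|T|=1$, and every such map comes from exactly one curve. Since $R$ is parallel, \eqref{eq:bih} becomes (cf.\ \cite{CS,U})
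\begin{equation}\label{eq:T}
T'''+R(T',T)T=0 ,
\end{equation}
where $R$ is the curvature tensor at $o$. This equation is invariant under $K$. Hence two biharmonic curves are congruent if and only if their triples $(T,T',T'')(0)$ lie in the same $K$-orbit.

The next lemma uses a known first integral of Riemannian cubics \cite{CSC}.

\begin{lemma}\label{lem:const}
Along a biharmonic curve, $\kappa=|T'|$ and $|T''|$ are constant, and
\begin{equation}\label{eq:norm}
|T''|^2=\langle R(T',T)T,T'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $|T|^2=1$ three times gives $\langle T''',T\rangle=-3\langle T'',T'\rangle$. The left-hand side vanishes by \eqref{eq:T}, so $\kappa$ is constant. Then $|T''|^2=-\langle T''',T'\rangle$, which is \eqref{eq:norm}. The two sides of \eqref{eq:norm} have derivatives $-2\langle R(T',T)T,T''\rangle$ and $2\langle R(T',T)T,T''\rangle$. These are both equal and opposite, so they vanish.
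\end{proof}

The curve is proper-biharmonic when $\kappa>0$. In that case put $E_1=T$, $E_2=T'/\kappa$ and $\kappa_2=|E_2'+\kappa E_1|$. Since $|T''|^2=\kappa^2(\kappa^2+\kappa_2^2)$, the second curvature $\kappa_2$ is constant, and $\kappa^2+\kappa_2^2$ is the sectional curvature of the osculating plane. In particular, we recover the fact that no such curve exists when $N$ has non-positive curvature.

\begin{lemma}\label{lem:hom}
Let $\gamma$ be biharmonic. If the triple $J(s)=(T,T',T'')(s)$ stays in one $K$-orbit, then $T(s)=\Ad(\exp s\Omega)T(0)$ for some $\Omega\in\mathfrak k$, and $\gamma$ is homogeneous.
\end{lemma}

\begin{proof}
The orbit is a compact submanifold of $\mathfrak p^3$, so $J'(0)=[\Omega,J(0)]$ for some $\Omega\in\mathfrak k$. Equation \eqref{eq:T} says that $J$ is an integral curve of a $K$-invariant vector field on $\mathfrak p^3$. So is $\Ad(\exp s\Omega)J(0)$, and therefore the two coincide.

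Put $X=\Omega+T(0)$ and $\psi(s)=\exp(sX)\exp(-s\Omega)$. Then $\psi^{-1}\psi'=\Ad(\exp s\Omega)T(0)=T(s)$. Thus $\psi$ is the horizontal lift of $\gamma$ to $G$, and $\gamma(s)=\exp(sX)o$.
\end{proof}

Now let $N=\K P^n$, where $\K=\C$, $\Hq$ or $\Oc$, with maximal sectional curvature $4$. For a unit vector $T$ and $X\perp T$ one has $R(X,T)T=X+3X^\ell$, where $X^\ell$ is the projection of $X$ onto the $\K$-line through $T$ (see \cite[Chapter~3]{B}). Hence a biharmonic curve satisfies
\begin{equation}\label{eq:rankone}
T'''+T'+3(T')^\ell=0,\qquad |T''|^2=\kappa^2+3|(T')^\ell|^2,
\end{equation}
and $|(T')^\ell|$ is constant.

For $\K=\C$ or $\Hq$ we identify $\mathfrak p$ with the columns $\K^n$, with scalars on the right and Hermitian product $u^*v$. The group $K$ acts as $U(n)$ or $Sp(n)Sp(1)$. We call $\omega:\R\to\im\K$ {\it admissible} if $|\omega|$ and $\nu=\omega''+4\omega$ are constant. For such an $\omega$ and $\kappa>0$ we set
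$$
\Gr=\begin{pmatrix}
1&\omega&\omega'-\kappa^2\\
-\omega&\kappa^2&\nu\\
-\omega'-\kappa^2&-\nu&h
\end{pmatrix},\qquad h=\kappa^2+3|\omega|^2 .
$$

\begin{proposition}\label{prop:gram}
Let $\K=\C$ or $\Hq$.
\begin{itemize}
\item[(a)] For a proper-biharmonic curve of $\K P^n$, the function $T^*T'$ is the restriction of an admissible $\omega$, and $\Gr$ is the Gram matrix of $(T,T',T'')$.
\item[(b)] Conversely, let $\omega$ be admissible and $\kappa>0$. Assume that $\Gr(0)$ is positive semidefinite of rank $\rho\leq n$. Then there is a biharmonic curve $\R\to\K P^n$ with $|T'|=\kappa$ and $T^*T'=\omega$, unique up to congruence. The smallest projective subspace containing it is a $\K P^\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The function $\omega=T^*T'$ is imaginary and $(T')^\ell=T\omega$. By \eqref{eq:rankone}, $|\omega|$ is constant, $|T''|^2=h$ and
\begin{equation}\label{eq:linear}
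T'''+T'+3T\omega=0 .
\end{equation}
Put $\nu=T'^*T''$, which is imaginary because $\kappa$ is constant. Differentiating, we obtain
$$
\omega'=\kappa^2+T^*T'',\qquad \omega''=\nu+T^*T'''=\nu-4\omega,
$$
$$
\nu'=|T''|^2+T'^*T'''=h-\kappa^2-3|\omega|^2=0 .
$$
This proves (a).

(b) Choose three vectors in $\K^n$ with Gram matrix $\Gr(0)$, and solve the linear equation \eqref{eq:linear} with these initial data. The matrix $F=(T,T',T'')$ satisfies $F'=FM$, where
$$
M=\begin{pmatrix}0&0&-3\omega\\1&0&-1\\0&1&0\end{pmatrix}.
$$
So $F^*F$ solves $Y'=M^*Y+YM$. On the other hand,
$$
\Gr M=\begin{pmatrix}
\omega&\omega'-\kappa^2&-4\omega\\
\kappa^2&\nu&-h\\
-\nu&h&3\omega'\omega+3\kappa^2\omega+\nu
\end{pmatrix}.
$$
Since $\omega'\perp\omega$ and $\omega''=\nu-4\omega$, this gives $\Gr M+(\Gr M)^*=\Gr'$. Therefore $F^*F=\Gr$ on $\R$. In particular $|T|=1$ and $T^*T'=\omega$, so \eqref{eq:linear} is the biharmonic equation.

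Two triples with the same Gram matrix differ by an element of $U(n)$ or $Sp(n)$, which gives uniqueness. Finally, $F'=FM$ shows that the columns of $F(s)$ span a fixed $\K$-subspace of dimension $\rho$. It is the smallest one containing all the values of $T$, and the last assertion follows.
\end{proof}

Taking the Schur complement of the first entry, we see that $\Gr\geq0$ if and only if $S\geq0$, and that $\rank\Gr=1+\rank S$, where
\begin{equation}\label{eq:S}
S=\begin{pmatrix}\kappa^2-|\omega|^2&y\\ \bar y&h-\kappa^4-|\omega'|^2\end{pmatrix},
\qquad y=\nu-\kappa^2\omega+\omega\omega' .
\end{equation}
We write $\Delta=S_{11}S_{22}-|y|^2$.

\section{Biharmonic curves in $\cp^n$}

As in \cite{MO,FLMO}, the {\it complex torsions} of a Frenet curve are the functions $\tau_{ij}=\langle E_i,\qi E_j\rangle$, where $\{E_i\}$ is the Frenet frame. A {\it holomorphic helix} is a Frenet curve whose curvatures and complex torsions are all constant. Every homogeneous curve of $\cp^n$ is of this kind. We write $\tau=\tau_{12}$ and $\sigma=-\kappa\tau$, so that $T^*T'=\qi\sigma$. Let
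$$
\tau_*=\frac{2-\sqrt3}{\sqrt3},
$$
and for $|\tau|\leq\tau_*$ define $\kappa_\pm(\tau)\geq0$ by
$$
2\kappa_\pm(\tau)^2=1+10\tau^2-3\tau^4\pm(1-\tau^2)\sqrt{1-42\tau^2+9\tau^4}.
$$

\begin{theorem}\label{th:cp}
Every proper-biharmonic curve of $\cp^n$ is homogeneous, hence a holomorphic helix, and is determined up to a holomorphic isometry by $(\kappa,\tau)$. The possible pairs are those in the following table, where $d$ is the osculating order and $\cp^\rho$ is the smallest projective subspace containing the curve:
$$
\begin{array}{|c|l|l|c|c|}
\hline
&\tau&\kappa&d&\rho\\ \hline
\mathrm{(a)}&\tau=\pm1&\kappa=2&2&1\\ \hline
\mathrm{(b)}&\tau=0&\kappa=1&2&2\\ \hline
\mathrm{(c)}&\tau=0&0<\kappa<1&3&3\\ \hline
\mathrm{(d)}&0<|\tau|\leq\tau_*&\kappa=\kappa_\pm(\tau)&4&2\\ \hline
\mathrm{(e)}&0<|\tau|<\tau_*&\kappa_-(\tau)<\kappa<\kappa_+(\tau)&6&3\\ \hline
\end{array}
$$
Conversely, each of these pairs occurs in $\cp^n$ if and only if $n\geq\rho$.
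\end{theorem}

\begin{proof}
The admissible functions with values in $\im\C$ are the constants $\omega=\qi\sigma$, and $\nu=4\qi\sigma$. So $\Gr$ is constant and depends only on $(\kappa,\tau)$. Homogeneity and uniqueness follow from Lemma~\ref{lem:hom} and Proposition~\ref{prop:gram}. To find the pairs we must decide when
$$
S=\begin{pmatrix}\kappa^2(1-\tau^2)&\qi\sigma(4-\kappa^2)\\
-\qi\sigma(4-\kappa^2)&\kappa^2(1+3\tau^2-\kappa^2)\end{pmatrix}
$$
is positive semidefinite. This requires $|\tau|\leq1$. If $|\tau|=1$ it forces $\kappa=2$, and then $S=0$. This is case (a).

If $|\tau|<1$, then $S\geq0$ if and only if $\Delta\geq0$. Moreover $\rho=2$ if $\Delta=0$, and $\rho=3$ if $\Delta>0$. We have
\begin{equation}\label{eq:f}
\Delta=-\kappa^2f(\kappa^2),\qquad f(x)=x^2-(1+10\tau^2-3\tau^4)x+16\tau^2 .
\end{equation}
The discriminant of $f$ is $(1-\tau^2)^2(1-42\tau^2+9\tau^4)$. For $|\tau|<1$ it is non-negative exactly when $\tau^2\leq(7-4\sqrt3)/3=\tau_*^2$, and then the roots of $f$ are $\kappa_\pm(\tau)^2$. They are positive for $\tau\neq0$, and equal to $0$ and $1$ for $\tau=0$. This gives cases (b)--(e).

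It remains to compute $d$, the dimension of the real span of all derivatives of $T$ at $0$. If $\sigma=0$, then $T'''=-T'$ and $\Gr$ is real, so $d=\rho$. Assume that $\sigma\neq0$. By Lemma~\ref{lem:hom},
$$
T(s)=\sum_{j=1}^{\rho}e^{\qi\lambda_js}v_j,
$$
with distinct real $\lambda_j$ and non-zero, Hermitian orthogonal $v_j$. By \eqref{eq:linear}, the $\lambda_j$ are roots of
\begin{equation}\label{eq:P}
P(\lambda)=\lambda^3-\lambda-3\sigma .
\end{equation}
Now $d$ is the least degree of a non-zero real polynomial vanishing at every $\qi\lambda_j$, that is, the number of elements of $\{\pm\lambda_1,\dots,\pm\lambda_\rho\}$. Since $P(\lambda)+P(-\lambda)=-6\sigma\neq0$, we never have $\lambda_j=-\lambda_l$. Hence $d=2\rho$.
\end{proof}

\begin{corollary}
For $n\geq2$, the set of curvatures of the proper-biharmonic curves of $\cp^n$ is $(0,1]\cup\{2\}$.
\end{corollary}

\begin{proof}
For $|\tau|\leq\tau_*$ the mean of the roots of $f$ is less than $1$, and $f(1)=6\tau^2+3\tau^4\geq0$. So $\kappa_+\leq1$. The functions $\kappa_\pm$ are continuous and agree at $\tau_*$, with $\kappa_-(0)=0$ and $\kappa_+(0)=1$. Thus (b) and (d) give all values in $(0,1]$.
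\end{proof}

\begin{remark}
Cases (a)--(c), and case (d) in $\cp^2$, are the curves of \cite{FLMO}. In the arXiv version of that paper the range in case (d) is given as $0<|\tau|<(2-\sqrt3)/\sqrt2$. The radicand $1-42\tau^2+9\tau^4$, which also appears there, is negative on the part of this range beyond $\tau_*$. The correct range is the one above.
\end{remark}

\subsection{Parametric equations}
Let $\pi:\mathbb S^{2n+1}\to\cp^n$ be the Hopf fibration. We integrate the biharmonic equation on a horizontal lift, as was done for circles in \cite{AMU} and for cases (a)--(c) in \cite{FLMO}. With $P$ as in \eqref{eq:P}, put
$$
Q(\mu)=\mu^4-2\mu^2-4\sigma\mu+1-\kappa^2 .
$$

\begin{theorem}\label{th:lift}
Let $\gamma$ be a proper-biharmonic curve of $\cp^n$. Then $P/Q$ has exactly $\rho+1$ poles $\mu_0<\dots<\mu_\rho$. They are real and simple, their residues $w_j$ are positive, and $\gamma$ has the horizontal lift
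\begin{equation}\label{eq:lift}
z(s)=\sum_{j=0}^{\rho}\sqrt{w_j}\,e^{\qi\mu_js}e_j ,
\end{equation}
where the $e_j$ are Hermitian orthonormal vectors of $\C^{n+1}$.
\end{theorem}

\begin{proof}
By homogeneity $\gamma=\pi\circ z$, where $z(s)=e^{sA}z(0)$ and $A\in\mathfrak u(n+1)$. After adding an imaginary multiple of the identity to $A$, the curve $z$ is horizontal. Diagonalizing $A$, we get \eqref{eq:lift} with some distinct real $\mu_j$ and some $w_j>0$. There are $\rho+1$ terms because $z$ spans a subspace of dimension $\rho+1$.

Let $T_l$ be the horizontal lift along $z$ of $\nabla^l_{\gamma'}\gamma'$. In $\C^{n+1}$ we have $z'=T_0$ and $T_l'=T_{l+1}-(T_0^*T_l)z$. The first row of $\Gr$ then gives
$$
z''=T_1-z,\qquad z'''=T_2-\qi\sigma z-z',\qquad z''''=T_3+\kappa^2z-\qi\sigma z'-z''.
$$
Since $T_3=-T_1-3\qi\sigma T_0$, we find
$$
z''''+2z''+4\qi\sigma z'+(1-\kappa^2)z=0 .
$$
Hence $Q(\mu_j)=0$ for all $j$. Computing $z^*z^{(l)}$ from the same formulas, we see that $\sum_jw_j\mu_j^l$ equals $1,0,1,\sigma$ for $l=0,1,2,3$. So, as $\mu\to\infty$,
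$$
Q(\mu)\sum_j\frac{w_j}{\mu-\mu_j}
=Q(\mu)\Big(\frac1\mu+\frac1{\mu^3}+\frac{\sigma}{\mu^4}+O(\mu^{-5})\Big)=P(\mu)+O(\mu^{-1}).
$$
The left-hand side is a polynomial, so it equals $P$.
\end{proof}

\begin{corollary}
A proper-biharmonic curve $\R\to\cp^n$ is closed if and only if the differences $\mu_j-\mu_l$ are commensurable. The closed curves correspond to a dense set of parameters in each of the families {\rm(d)} and {\rm(e)}.
\end{corollary}

\begin{proof}
By \eqref{eq:lift}, $L$ is a period of $\gamma$ exactly when all the $e^{\qi\mu_jL}$ are equal. This proves the first claim.

In case (e) the parameters form an open subset of the plane, and the $\mu_j$ are the four roots of $Q$. Thus $(\kappa,\tau)\mapsto(\mu_0,\dots,\mu_3)$ is a continuous injection into the $2$-sphere $\{\sum\mu_j=0,\ \sum\mu_j^2=4\}$. By invariance of domain it is open. Multiples of integer vectors are dense in this sphere, and the claim follows.

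In case (d) write $\mu_j=m+\xi_j$ with $\xi_0+\xi_1+\xi_2=0$. Then $Q=(\mu+3m)\prod_j(\mu-\mu_j)$, and $P(-3m)=0$ gives $\sigma=m-9m^3$. Comparing coefficients in $Q$, we obtain
$$
\xi_0\xi_1\xi_2=-16m^3,\qquad 12m^2+\xi_0^2+\xi_1^2+\xi_2^2=4 .
$$
The ratio $(\mu_1-\mu_0)/(\mu_2-\mu_1)$ determines $(\xi_0,\xi_1,\xi_2)$ up to a positive factor. By these equations it determines $Q$. So the ratio is continuous and injective along the arcs in (d), and it is rational on a dense subset.
\end{proof}

\begin{example}
Let $\theta=\sqrt{2/33}$, $\kappa^2=283/363$ and $\sigma=7\theta^3$. These values belong to case (e), and the roots of $Q$ are $-5\theta$, $-2\theta$, $\theta$, $6\theta$. We obtain the closed proper-biharmonic curve of order $6$ in $\cp^3$
$$
\gamma(s)=\big[\sqrt{635}\,e^{-5\qi\theta s}:\sqrt{110}\,e^{-2\qi\theta s}:\sqrt{803}\,e^{\qi\theta s}:\sqrt{432}\,e^{6\qi\theta s}\big].
$$
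\end{example}

\section{Biharmonic curves in $\hp^n$}

In the quaternionic case an admissible function need not be constant. The solutions of $\omega''+4\omega=\nu$ are $\omega=\frac14\nu+v_1\cos2s+v_2\sin2s$. Such a solution has constant norm if and only if $\nu$, $v_1$, $v_2$ are mutually orthogonal and $|v_1|=|v_2|$. The factor $Sp(n)$ of $K$ does not change $\omega=T^*T'$, while $Sp(1)$ acts on it by the rotations of $\im\Hq$. So, up to congruence,
\begin{equation}\label{eq:omega}
\omega(s)=c\,\qi+r(\qj\cos2s-\qk\sin2s)=e^{-\qi s}(c\,\qi+r\,\qj)e^{\qi s}.
\end{equation}
The real numbers $c$ and $r$ are uniquely determined if we require $r\geq0$, and $c\geq0$ when $r=0$. We adopt this normalization.

\begin{theorem}\label{th:hp}
Every proper-biharmonic curve of $\hp^n$, $n\geq2$, is homogeneous, and $(\kappa,c,r)$ is a complete invariant of its congruence class. Put
$$
\Delta=\kappa^4-\kappa^6+(10c^2-2r^2)\kappa^2-16c^2+16cr^2-3(c^2+r^2)^2 .
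$$
The triples that occur are exactly the following:
\begin{itemize}
\item[(a)] $0<\kappa\leq2$, $c=\kappa^2/2$ and $r^2=\kappa^2-\kappa^4/4$;
\item[(b)] $c^2+r^2<\kappa^2$ and $\Delta=0$;
\item[(c)] $c^2+r^2<\kappa^2$ and $\Delta>0$, provided that $n\geq3$.
\end{itemize}
The smallest projective subspace containing the curve is $\hp^1$, $\hp^2$ and $\hp^3$, respectively.
\end{theorem}

\begin{proof}
By \eqref{eq:omega}, $\Gr(s)=e^{-\qi s}\Gr(0)e^{\qi s}$. This is the Gram matrix of $(T,T',T'')(0)\,e^{\qi s}$. Hence $(T,T',T'')(s)$ stays in one orbit of $Sp(n)Sp(1)$, and Lemma~\ref{lem:hom} applies. By Proposition~\ref{prop:gram}, it only remains to decide when $S(0)\geq0$.

At $s=0$ we have $\omega=c\,\qi+r\,\qj$, $\omega'=-2r\,\qk$ and $\nu=4c\,\qi$. So \eqref{eq:S} gives
$$
S_{11}=\kappa^2-c^2-r^2,\qquad S_{22}=\kappa^2-\kappa^4+3c^2-r^2,
$$
$$
y=\big(c(4-\kappa^2)-2r^2\big)\qi+r(2c-\kappa^2)\qj .
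$$
Expanding $S_{11}S_{22}-|y|^2$ yields the stated $\Delta$. If $S_{11}>0$ we obtain (b) and (c). If $S_{11}=0$ we need $y=0$. For $r>0$ this gives $c=\kappa^2/2$, and for $r=0$ it gives $c=\kappa=2$. In both cases we are in (a). Conversely, the values in (a) give $S=0$.
\end{proof}

\begin{remark}
The curves with $r=0$ are those of Theorem~\ref{th:cp}, viewed in $\cp^n\subset\hp^n$. The conditions in (c) are open, and they hold when $0<\kappa<1$ and $c$, $r$ are small. So for $n\geq3$ the congruence classes depend on three parameters.
\end{remark}

\section{Biharmonic curves in $\op^2$}

Since $\Oc$ is not associative, the proof of Proposition~\ref{prop:gram} does not carry over, and we use a moving frame instead. We need the following standard facts (see \cite[Chapters~6 and~14]{H} and \cite[Chapter~3]{B}).

One has $\mathfrak p=\Oc\oplus\Oc$ and $K=Spin(9)$. The Lie algebra $\mathfrak k$ is spanned by the operators
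$$
\Gamma_a(u,v)=(-\bar av,au),\qquad a\in\Oc,
$$
and by the products $\Gamma_a\Gamma_{a'}$ with $a\perp a'$. The group $K$ is transitive on the unit sphere. The line through $(1,0)$ is $\Oc\oplus0$, and its stabilizer acts on it as $SO(8)$. The stabilizer of $(1,0)$ preserves both summands and is transitive on the unit sphere of $0\oplus\Oc$. The stabilizer of both $(1,0)$ and $(0,1)$ is $G_2=\operatorname{Aut}\Oc$, acting diagonally.

On $\im\Oc$ we write $u\times v=\frac12[u,v]$. The form $\langle u\times v,w\rangle$ is alternating, and $|u\times v|^2=|u|^2|v|^2-\langle u,v\rangle^2$. The group $G_2$ is transitive on orthonormal pairs in $\im\Oc$, and on orthonormal triples $(u,v,w)$ with $w\perp u\times v$.

\begin{lemma}\label{lem:m}
For $a\in\Oc$ and $\omega,\beta\in\im\Oc$, let
$$
\Omega_{a,\omega,\beta}(u,v)=\Big(\omega u+\tfrac13[u,\beta]-\bar av,\ au+(\beta-\omega)v+\tfrac13[v,\beta]\Big).
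$$
These operators form a $G_2$-invariant complement $\mathfrak m$ of $\mathfrak g_2$ in $\mathfrak k$.
\end{lemma}

\begin{proof}
For imaginary $p$ we have $\Gamma_1\Gamma_p(u,v)=(-pu,pv)$. For imaginary $x\perp x'$, the product $\Gamma_x\Gamma_{x'}$ acts on both summands by $u\mapsto x(x'u)$.

Let $q$ be an imaginary unit, and choose an orthonormal basis $\{x_l,qx_l\}_{l=1}^3$ of $\{1,q\}^\perp$. Then
$$
\sum_{l=1}^3x_l\big((qx_l)u\big)=qu+2uq .
$$
Indeed, the $l$-th term is $qu$ when $u$ belongs to the quaternion algebra generated by $q$ and $x_l$, and it is $-qu$ when $u$ is orthogonal to that algebra. So both sides equal $3qu$ on the span of $1,q$, and $-qu$ on its orthogonal complement.

It follows that $\Theta_\beta(u,v)=(\beta u+2u\beta,\beta v+2v\beta)$ belongs to $\mathfrak k$, and so does
$$
\Omega_{a,\omega,\beta}=\Gamma_a-\Gamma_1\Gamma_{\omega-\beta/2}+\tfrac16\Theta_\beta .
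$$
This operator sends $(1,0)$ to $(\omega,a)$ and $(0,1)$ to $(-\bar a,\beta-\omega)$. Hence $\mathfrak m\cap\mathfrak g_2=0$ and $\dim\mathfrak m=22=36-14$. The invariance is clear from the formula.
\end{proof}

Given real numbers $A$, $B$, $C$, we define $\kappa^2$, $b^2$, $\Lambda$ and $\phi$ by
\begin{equation}\label{eq:rel}
\begin{cases}
\kappa^2=1-B+C,\qquad b^2=\kappa^2-A,\\
\Lambda=(4-\kappa^2)A-b^2C,\\
2\phi=\Lambda-b^2B+(4-\kappa^2)C .
\end{cases}
\end{equation}

\begin{theorem}\label{th:op}
Every proper-biharmonic curve of $\op^2$ is homogeneous. Moreover:
\begin{itemize}
\item[(a)] the curves contained in a projective line form one congruence class for each $\kappa\in(0,2]$;
\item[(b)] the congruence classes of the other curves correspond bijectively to the triples $(A,B,C)$ such that
\begin{equation}\label{eq:ineq}
A,B,\Lambda\geq0,\qquad b^2>0,\qquad C^2\leq AB,\qquad \phi^2\leq\Lambda(AB-C^2).
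\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma$ be proper-biharmonic. By \eqref{eq:rankone}, $b=|T'-(T')^\ell|$ is constant. So there is a smooth $g:I\to K$ with $T=g(1,0)$ and $T'=g(\omega,b)$, where $\omega$ is imaginary and $|\omega|^2+b^2=\kappa^2$. Multiply $g$ on the right by a solution $k:I\to G_2$ of $k'=-(g^{-1}g')_{\mathfrak g_2}k$. By Lemma~\ref{lem:m}, we may then assume that $g^{-1}g'\in\mathfrak m$. Evaluating at $(1,0)$, we get
\begin{equation}\label{eq:frame}
g^{-1}g'=\Omega_{b,\omega,\beta}
\end{equation}
for some $\beta:I\to\im\Oc$.

If $b=0$, this operator preserves $\Oc\oplus0$. So $T$ stays in a fixed line, and $\gamma$ lies in a projective line. Conversely, $b=0$ for every curve in a projective line. The equation is then $T'''+4T'=0$. Its solutions of unit length are $v_0+v_1\cos2s+v_2\sin2s$, with mutually orthogonal $v_i$, $|v_1|=|v_2|=\kappa/2$ and $|v_0|^2=1-\kappa^2/4$. As $K$ induces $SO(8)$ on the line, this proves (a) and the homogeneity of these curves.

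From now on $b>0$. Write $\dot u=u'+\frac13[u,\beta]$ and $\eta=\dot\omega$. Applying $d/ds+\Omega_{b,\omega,\beta}$ twice to $(\omega,b)$, we find
\begin{align*}
g^{-1}T''&=(\eta-\kappa^2,\ b\beta),\\
g^{-1}T'''&=\big(\dot\eta+\omega\eta-\kappa^2\omega-b^2\beta,\ b(\dot\beta+\eta-\kappa^2+\beta^2-\omega\beta)\big).
\end{align*}
The biharmonic equation is $g^{-1}T'''=-(4\omega,b)$. Its real parts are
\begin{equation}\label{eq:real}
\langle\omega,\eta\rangle=0,\qquad \kappa^2=1-|\beta|^2+\langle\omega,\beta\rangle .
\end{equation}
Its imaginary parts, together with the definition of $\eta$, give
\begin{equation}\label{eq:imag}
\dot\omega=\eta,\qquad \dot\beta=-\eta+\omega\times\beta,\qquad
\dot\eta=(\kappa^2-4)\omega+b^2\beta-\omega\times\eta .
\end{equation}
For any solution of \eqref{eq:imag}, consider the seven functions
\begin{gather*}
A=|\omega|^2,\quad B=|\beta|^2,\quad C=\langle\omega,\beta\rangle,\quad \Lambda=|\eta|^2,\\
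\phi=\langle\omega\times\beta,\eta\rangle,\quad E=\langle\omega,\eta\rangle,\quad F=\langle\beta,\eta\rangle .
\end{gather*}
When differentiating them we may use the dot in place of the prime. For the inner products this holds because $u\mapsto[u,\beta]$ is skew-symmetric. For $\phi$ it holds because
$$
\langle(\omega\times\beta)\times\beta,\eta\rangle+\langle\omega\times\beta,\eta\times\beta\rangle=0 .
$$
We obtain the closed system
\begin{equation}\label{eq:scalars}
\begin{cases}
A'=2E,\qquad B'=-2F,\qquad C'=F-E,\\
\Lambda'=2(\kappa^2-4)E+2b^2F,\qquad \phi'=2(CE-AF),\\
E'=\Lambda+(\kappa^2-4)A+b^2C,\\
F'=2\phi-\Lambda+b^2B+(\kappa^2-4)C .
\end{cases}
\end{equation}
By \eqref{eq:real}, $E=0$ and $0=(C-B)'=3F$. So all seven functions are constant, and \eqref{eq:rel} holds. The conditions \eqref{eq:ineq} follow from the Cauchy--Schwarz inequality.

Next, if \eqref{eq:rel} and \eqref{eq:ineq} hold, there is a triple $(\omega,\beta,\eta)$ with these invariants and $E=F=0$, and it is unique up to $G_2$. To see this, suppose first that $AB>C^2$. Then $\omega$, $\beta$ are independent, and we must have
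$$
\eta=\frac{\phi}{AB-C^2}\,\omega\times\beta+\eta_0,\qquad |\eta_0|^2=\Lambda-\frac{\phi^2}{AB-C^2},
$$
with $\eta_0$ orthogonal to $\omega$, $\beta$ and $\omega\times\beta$. If $AB=C^2$, then $\phi=0$ and the three vectors lie in a plane. In both cases existence is clear, and uniqueness follows from the transitivity properties of $G_2$.

The triple $(T,T',T'')(s)$ determines $g(s)$, and hence $(\omega,\beta,\eta)(s)$, up to $G_2$. So its $K$-orbit determines $(A,B,C)$ and is determined by it. Thus $(A,B,C)$ is a complete invariant, and $\gamma$ is homogeneous by Lemma~\ref{lem:hom}.

Finally, given $(A,B,C)$ satisfying \eqref{eq:ineq}, solve \eqref{eq:imag} with a corresponding triple as initial value. By \eqref{eq:rel}, the seven functions start at an equilibrium of \eqref{eq:scalars}, so they are constant. The solution is therefore defined on $\R$ and satisfies \eqref{eq:real}. Define $g$ by \eqref{eq:frame} and put $T=g(1,0)$. The computation above shows that $T$ solves the biharmonic equation.
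\end{proof}

\begin{remark}
For $(A,B,C)=(\frac1{16},\frac12,0)$ we get $b^2=\frac7{16}$, $\Lambda=\frac7{32}$ and $\phi=0$. All the inequalities \eqref{eq:ineq} are strict, so (b) is a three-parameter family. When they are strict, $\omega$, $\beta$, $\eta$ generate $\Oc$, and only the identity fixes the curve pointwise. By \cite{W}, a proper totally geodesic submanifold of $\op^2$ lies in a projective line or in a copy of $\hp^2$. Each of these is fixed pointwise by a non-trivial isometry. Hence these curves lie in no proper totally geodesic submanifold.
\end{remark}

\begin{corollary}\label{cor:rankone}
In a symmetric space of rank one, every biharmonic curve parametrized by arc-length is homogeneous.
\end{corollary}

\begin{proof}
In the non-compact case Lemma~\ref{lem:const} leaves only geodesics. In $\mathbb S^n$ and $\R P^n$, with curvature $1$, equation \eqref{eq:T} is $T'''+T'=0$. Its solutions of unit length are orbits of rotations, so Lemma~\ref{lem:hom} applies; these are the curves of \cite{CMO}. The other spaces are covered by Theorems~\ref{th:cp}, \ref{th:hp} and~\ref{th:op}.
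\end{proof}

\section{Biharmonic curves in $Sp(2)$}

In this section we show that the rank cannot be raised in Corollary~\ref{cor:rankone}. If $\kappa_2>0$, let $E_3=(E_2'+\kappa E_1)/\kappa_2$ and let $\kappa_3=|E_3'+\kappa_2E_2|$ be the third curvature. If $\kappa_2=0$, put $\kappa_3=0$. Since $\kappa$ and $\kappa_2$ are constant along a proper-biharmonic curve,
\begin{equation}\label{eq:k3}
|T'''|^2=\kappa^2(\kappa^2+\kappa_2^2)^2+\kappa^2\kappa_2^2\kappa_3^2 .
\end{equation}

Consider a Lie group with a bi-invariant metric, and put $V=\gamma^{-1}\gamma'$. In the left trivialization, $\nabla_{\gamma'}W=W'+\frac12[V,W]$ and $R(V',V)V=-\frac14[V,[V,V']]$. Hence
$$
\nabla_{\gamma'}^3\gamma'=V'''+[V,V'']+\tfrac14[V,[V,V']].
$$
So \eqref{eq:bih} holds if and only if $V''+[V,V']$ is constant, as is well known \cite{CS,NHP}. In that case $\nabla_{\gamma'}^3\gamma'=\frac14[V,[V,V']]$.

We write the elements of $\mathfrak{sp}(2)$ as
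$$
(x,y,z)=\begin{pmatrix}x&-\bar z\\z&y\end{pmatrix},\qquad x,y\in\im\Hq,\quad z\in\Hq,
$$
with the bi-invariant norm $|x|^2+|y|^2+2|z|^2$. The bracket of $(x,y,z)$ and $(x_1,y_1,z_1)$ is
\begin{equation}\label{eq:bracket}
\big([x,x_1]-2\im(\bar zz_1),\ [y,y_1]-2\im(z\bar z_1),\ zx_1+yz_1-z_1x-y_1z\big).
\end{equation}

\begin{theorem}\label{th:sp2}
Let $\gamma:\R\to Sp(2)$ be a solution of $\gamma'=\gamma V$, where
$$
V(s)=\Big(\qi-\tfrac16\,\qj\,e^{2\qi s},\ \ \qi\cos s+\tfrac12\,\qj+\qk\sin s,\ \ e^{\qi s}\Big).
$$
Then $\gamma$ has constant speed. Its reparametrization by arc-length is proper-biharmonic and has non-constant third curvature. In particular, it is not homogeneous.
\end{theorem}

\begin{proof}
We have $|V|^2=\frac{37}{36}+\frac54+2$, so the speed is constant. Next,
\begin{align*}
V'&=\big(\tfrac13\qk e^{2\qi s},\ -\qi\sin s+\qk\cos s,\ \qi e^{\qi s}\big),\\
V''&=\big(\tfrac23\qj e^{2\qi s},\ -\qi\cos s-\qk\sin s,\ -e^{\qi s}\big).
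\end{align*}
Using \eqref{eq:bracket} and the rules $e^{\qi s}\qj=\qj e^{-\qi s}$, $e^{\qi s}\qk=\qk e^{-\qi s}$, we get
$$
[V,V']=\big(-\tfrac{19}9\qi-\tfrac23\qj e^{2\qi s},\ (2+\cos s)\qi-2\qj+\qk\sin s,\ e^{\qi s}-1-\qk\big).
$$
Thus $V''+[V,V']=(-\frac{19}9\qi,\ 2\qi-2\qj,\ -1-\qk)$ is constant, and $\gamma$ solves \eqref{eq:bih}. This equation is preserved by linear changes of parameter, and $V'\neq0$. So the reparametrized curve is proper-biharmonic.

A second use of \eqref{eq:bracket} gives $[V,[V,V']]=(U_1,U_2,U_3)$, where
\begin{align*}
U_1&=-2\qi\sin s+\qk\big(2e^{\qi s}-\tfrac{55}{27}e^{2\qi s}\big),\\
U_2&=7\qi\sin s+6\qj\sin s-(2+7\cos s)\qk,\\
U_3&=\qi\big(\tfrac12-\tfrac{55}9e^{\qi s}+\tfrac16e^{2\qi s}\big)+\qj\big(\tfrac12+3e^{\qi s}-\tfrac16e^{2\qi s}\big).
\end{align*}
Up to additive constants, $|U_1|^2$, $|U_2|^2$ and $|U_3|^2$ are
$$
4\sin^2s-\tfrac{220}{27}\cos s,\qquad 36\sin^2s+28\cos s,\qquad -\tfrac{166}{27}\cos s .
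$$
Therefore
$$
16\,|\nabla_{\gamma'}^3\gamma'|^2=\text{constant}+\tfrac{68}9\cos s+40\sin^2s ,
$$
which is not constant. By \eqref{eq:k3}, neither is $\kappa_3$.
\end{proof}

\begin{remark}
A curve in a totally geodesic submanifold keeps its curvatures and its biharmonicity in the ambient space. So non-homogeneous biharmonic curves also exist in $Sp(n)$ for $n\geq2$, in $SU(n)$ for $n\geq4$, and in $SO(n)$ for $n\geq5$. We do not determine here exactly which symmetric spaces of higher rank contain such curves.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMU} T.~Adachi, S.~Maeda, S.~Udagawa, {\it Circles in a complex projective space}, Osaka J. Math. 32 (1995), 709--719.

\bibitem{B} A.~L.~Besse, {\it Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{CMO} R.~Caddeo, S.~Montaldo, C.~Oniciuc, {\it Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.

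\bibitem{CSC} M.~Camarinha, F.~Silva Leite, P.~Crouch, {\it On the geometry of Riemannian cubic polynomials}, Differential Geom. Appl. 15 (2001), 107--135.

\bibitem{CS} P.~Crouch, F.~Silva Leite, {\it The dynamic interpolation problem: on Riemannian manifolds, Lie groups, and symmetric spaces}, J. Dynam. Control Systems 1 (1995), 177--202.

\bibitem{FLMO} D.~Fetcu, E.~Loubeau, S.~Montaldo, C.~Oniciuc, {\it Biharmonic submanifolds of $\cp^n$}, Math. Z. 266 (2010), 505--531. Statements are numbered as in arXiv:0902.0268.

\bibitem{FO} D.~Fetcu, C.~Oniciuc, {\it Explicit formulas for biharmonic submanifolds in Sasakian space forms}, Pacific J. Math. 240 (2009), 85--107.

\bibitem{FuLO} Y.~Fu, Y.~Luo, C.~Oniciuc, {\it Biharmonic Lagrangian surfaces with constant Gaussian curvature in $2$-dimensional complex space forms}, arXiv:2610.05703.

\bibitem{H} F.~R.~Harvey, {\it Spinors and calibrations}, Academic Press, 1990.

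\bibitem{J} G.~Y.~Jiang, {\it $2$-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A 7 (1986), 389--402.

\bibitem{MA} S.~Maeda, T.~Adachi, {\it Holomorphic helices in a complex space form}, Proc. Amer. Math. Soc. 125 (1997), 1197--1202.

\bibitem{MO} S.~Maeda, Y.~Ohnita, {\it Helical geodesic immersions into complex space forms}, Geom. Dedicata 30 (1989), 93--114.

\bibitem{NHP} L.~Noakes, G.~Heinzinger, B.~Paden, {\it Cubic splines on curved spaces}, IMA J. Math. Control Inform. 6 (1989), 465--473.

\bibitem{S1} T.~Sasahara, {\it Classification theorems for biharmonic real hypersurfaces in a complex projective space}, arXiv:1811.10841.

\bibitem{S2} T.~Sasahara, {\it Biharmonic Lagrangian $H$-umbilical submanifolds in complex space forms}, arXiv:2609.32506.

\bibitem{U} H.~Urakawa, {\it Biharmonic maps into symmetric spaces and integrable systems}, arXiv:1101.3152.

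\bibitem{W} J.~A.~Wolf, {\it Elliptic spaces in Grassmann manifolds}, Illinois J. Math. 7 (1963), 447--462.

\end{thebibliography}

\end{document}
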